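\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\bf R}} \def\Z{{\bf Z}} \def\N{{\bf N}} \def\Q{{\bf Q}} \def\F{{\bf F}}
\def\Lm{\Lambda} \def\th{\theta} \def\sg{\sigma} \def\ep{\varepsilon}
\def\V{{\cal V}} \def\SS{{\cal S}} \def\K{{\cal K}} \def\CC{{\cal C}}
\def\T{{\cal T}} \def\B{{\cal B}}
\def\oC{\overline{C}} \def\hH{\widehat{H}}
\def\rk{{\rm rk}\,} \def\crit{{\rm cr}}
\def\hb{\hfill$\blacksquare$}

\title{Elliptic closed geodesics and Anosov's bound on Finsler spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it We prove that a Finsler metric on $S^n$, $n\ge 3$, has at least $2[\frac{n+1}{2}]$ prime closed geodesics as soon as one closed geodesic is elliptic and its rotation numbers avoid certain resonances. If there are only finitely many, at least $2[\frac{n+1}{2}]-1$ of them are elliptic. Nothing is assumed about the curvature, the Morse indices, or the non-degeneracy of the other closed geodesics. The bound $2[\frac{n+1}{2}]$ is the one conjectured by Anosov, and Katok's metrics show that it is sharp under our hypothesis in every dimension.}
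\end{abstract}

\section{Introduction and main results}

Let $c:S^1=\R/\Z\to M$ be a closed geodesic on a compact Finsler manifold $(M,F)$ of dimension $n$. Its iterates are $c^m(t)=c(mt)$, and $c$ is {\it prime} if it is not an iterate of a shorter closed geodesic. Closed geodesics that differ by a shift of the parameter are identified. We write $L(c)$, $i(c)$, $\nu(c)$ and $\hat i(c)$ for the length, index, nullity and mean index. The linearized Poincar\'e map is $P_c\in{\rm Sp}(2n-2)$, and $e(P_c)$ is the number of its eigenvalues on the unit circle, counted with algebraic multiplicity. We call $c$ {\it elliptic} if $e(P_c)=2(n-1)$. The metric is {\it bumpy} if $\nu(c)=0$ for all closed geodesics.

According to the recent preprints \cite{OAI} and \cite{CDZ}, every Riemannian sphere carries infinitely many closed geodesics. Irreversible Finsler metrics behave differently. Katok \cite{Kat} found metrics on $S^n$ with exactly $2[\frac{n+1}{2}]$ prime closed geodesics, all elliptic, and Anosov \cite{Ano} conjectured that no Finsler metric on $S^n$ has fewer. Bangert and Long \cite{BaL} proved this for $n=2$. A second closed geodesic was obtained in \cite{LoD} and \cite{DuL} for $n=3,4$. For an arbitrary metric with $n\ge5$ we know of no published lower bound larger than one.

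The known bounds that grow with $n$ put a condition on {\it all} closed geodesics. Anosov's bound is known for bumpy metrics whose flag curvature $K$ and reversibility $\lambda$ satisfy $(\frac{\lambda}{1+\lambda})^2<K\le1$ \cite{Wan2}, for bumpy metrics under conditions excluding closed geodesics of low index \cite{DLW}, and for bumpy metrics with only elliptic closed geodesics \cite{DuX}. For degenerate metrics, curvature pinching gives about $n/2$ closed geodesics \cite{GiG}; see \cite{DoD} for recent work. On the side of stability, Duan \cite{Dua}, extending Wang \cite{Wan1}, showed that a sphere pinched as above with finitely many closed geodesics has two elliptic ones. Wang \cite{Wan3} obtained two irrationally elliptic ones for bumpy metrics with $K\ge0$ and exactly Katok's number of closed geodesics, on a class of manifolds that includes the even-dimensional spheres.

Here these global conditions are replaced by a condition on the eigenvalues of a single closed geodesic. Let $R(\vartheta)$ be the rotation of the plane by the angle $\vartheta$. A closed geodesic $x$ is {\it irrationally elliptic} if Long's normal form of $P_x$ (see \cite{Lon}) is
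$$R(2\pi\th_1)\diamond\cdots\diamond R(2\pi\th_{n-1}),\qquad \th_j\in(0,1)\setminus\Q .$$
We call it {\it definite} if moreover $\sum k_j\th_j\notin\Q$ for all integers $k_j\ge0$ that are not all zero. The classes of $\th_1,\dots,\th_{n-1}$ then generate a pointed convex cone in the $\Q$-vector space $\R/\Q$. Let $f(x)$ be the number of its extreme rays, so that $1\le f(x)\le n-1$.

\medskip

{\bf Theorem 1.1.} {\it Let $F$ be a Finsler metric on $S^n$, $n\ge3$, with a definite irrationally elliptic prime closed geodesic $x$. Then either there are infinitely many prime closed geodesics, or their number $q$ is finite and the following hold.

(i) At least $f(x)+1$ of them are elliptic and have an eigenvalue $e^{\sqrt{-1}\vartheta}$ with $\vartheta/\pi$ irrational.

(ii) $q\ge\min\{f(x)+2,\ 2[\frac{n+1}{2}]\}$.

(iii) $q\ge[\frac n2]+1$.}

\medskip

{\bf Corollary 1.2.} {\it If $f(x)\ge 2[\frac{n+1}{2}]-2$, then $F$ has at least $2[\frac{n+1}{2}]$ prime closed geodesics. If there are finitely many, at least $2[\frac{n+1}{2}]-1$ of them are elliptic.}

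\medskip

The hypothesis of the corollary holds when $1,\th_1,\dots,\th_{n-1}$ are rationally independent, hence for almost all rotation numbers. It also holds for Katok's metrics with generic parameters $a_1,\dots,a_k$, where $k=[\frac{n+1}{2}]$. There the geodesic of length $2\pi/(1+a_1)$ has rotation numbers $(1\pm a_j)/(1+a_1)$ modulo $1$ for $2\le j\le k$, together with $1/(1+a_1)$ if $n$ is even (cf. \cite{Zil2}). This gives $f=2k-2$, so the bound $2[\frac{n+1}{2}]$ is attained. Anosov's conjecture in full is not proved here, because we do not show that a suitable elliptic closed geodesic must exist.

The main tool holds for every metric with finitely many closed geodesics. Let $M_j$ be the Morse-type numbers and $b_j$ the equivariant Betti numbers of the free loop space, both recalled in Section 2.

\medskip

{\bf Theorem 1.3.} {\it If a Finsler metric on $S^n$, $n\ge3$, has finitely many prime closed geodesics, then $M_{j+2}-b_{j+2}=M_j-b_j$ for all $j\ge n$.}

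\medskip

The proof has three ingredients. Section 3 gives a uniform bound for the lifetime of homology classes in the length filtration. For Riemannian metrics and $\F_2$-coefficients such a bound is due to \cite{OAI} and \cite{CDZ}. We derive the version we need from Rabinowitz loop homology, using an argument of Hingston and Rademacher \cite{HiR}. Section 4 combines this bound with Smith theory. That combination goes back to Shelukhin \cite{She}, and was carried over to Reeb flows by \c{C}ineli, Ginzburg and G\"urel \cite{CGG}. The infinite-dimensional homology of the loop space has to be removed first, which we do by a mapping fibre construction. Section 5 compares the common index jumps of Long and Zhu \cite{LoZ} in all possible directions; Duan \cite{Dua} compared two opposite ones.

We write $[a]$ for the integer part of $a$, $\{a\}=a-[a]$, and $\N=\{1,2,\dots\}$.

\section{Index iteration and critical modules of closed geodesics}

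From now on $n\ge3$, and we assume

\medskip

{\bf (FCG)} {\it The sphere $(S^n,F)$ has exactly $q<\infty$ prime closed geodesics.}

\medskip

For a prime closed geodesic $c$, let $\Theta(c)$ be the list of irrational $\th\in(0,1)$ such that $R(2\pi\th)$ is a factor of the normal form of $P_c$, with multiplicity. Let $s(c)$ be the length of this list. Long's iteration formula (Theorem 8.3.1 and Chapter 12 of \cite{Lon}, and \cite{Liu}; it is restated as Theorem 2.1 of \cite{Dua}) takes the form
\begin{equation}\label{index}
i(c^m)=I_c(m),\qquad I_c(l):=l\,\hat i(c)+\sum_{\th\in\Theta(c)}(1-2\{l\th\})+\rho_c(l).
\end{equation}
Here $\rho_c$ is a periodic function on $\Z$, and $\nu(c^m)$ is periodic in $m$. Checking the remaining factors of the normal form one at a time gives
\begin{equation}\label{rho}
s(c)-\tfrac12e(P_c)\le\rho_c(m)\le\rho_c(m)+\nu(c^m)\le\tfrac12e(P_c)-s(c).
\end{equation}
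If $c$ is irrationally elliptic, then $\rho_c=0$, $\nu(c^m)=0$ and $i(c^m)\equiv n-1 \pmod 2$ for all $m$.

Let $\Lm$ be the space of $H^1$ loops on $S^n$, with its $S^1$-action. Put $E(\gamma)=\frac12\int F(\dot\gamma)^2$ and $\Lm^t=\{\sqrt{2E}\le t\}$. The critical module of a closed geodesic $c$ is
$$\oC_*(E,c)=H_*\big((\Lm(c)\cup S^1c)/S^1,\ \Lm(c)/S^1;\ \Q\big),\qquad \Lm(c)=\{E<E(c)\}.$$
The following facts are standard (\cite{GrM}, \cite{Rad2}, \cite{Wan1}, \cite{LoD}).

\begin{itemize}
\item We have $\dim\oC_j(E,c^m)=k_{j-i(c^m)}(c^m)$, where $k_l(c^m)$ is periodic in $m$ and vanishes unless $0\le l\le\nu(c^m)$.
\item If $k_l(c^m)\neq0$ for $l=0$ or for $l=\nu(c^m)$, then all the other $k_{l'}(c^m)$ vanish.
\item If $\nu(c^m)=0$ and $i(c^m)-i(c)$ is even, then $k_0(c^m)=1$.
\end{itemize}

Fix an even common period $T$ of all the functions $\rho_c$, $\nu(c^m)$ and $k_l(c^m)$. Let $\V$ be the set of prime closed geodesics having an iterate with non-zero critical module. By Theorem 3 of \cite{BaK} (cf. \cite{DuL}), (FCG) implies $\hat i(c)>0$ for $c\in\V$. Put
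$$\sg(c)=\hat i(c)/L(c),\qquad \SS=\{\sg(c)\mid c\in\V\}.$$
By (\ref{index}) and (\ref{rho}),
\begin{equation}\label{support}
\oC_j(E,c^m)\ne0\quad\Longrightarrow\quad |j-\sg(c)L(c^m)|=|j-m\hat i(c)|\le n-1 .
\end{equation}
The Morse-type numbers are $M_j=\sum_{\sg\in\SS}M_j^\sg$, where
$$M_j^\sg=\sum_{c\in\V,\ \sg(c)=\sg}\ \sum_{m\ge1}\dim\oC_j(E,c^m).$$

We shall also use coefficients in $\F_p$. Write $H^*(BS^1;\F_p)=\F_p[u]$, $\deg u=2$.

\medskip

{\bf Lemma 2.1.} {\it There is $p_0\ge3$ such that the following holds for all primes $p\ge p_0$. Let $[t,t']\subset(0,\infty)$ contain exactly one length $L$ of closed geodesics, in its interior, and put $\kappa_j=\sum_{L(c^m)=L}\dim\oC_j(E,c^m)$. Then
$$\dim H_j(\Lm^{t'},\Lm^t;\F_p)=\kappa_j+\kappa_{j-1}.$$
If $p$ divides none of the multiplicities $m$ with $L(c^m)=L$, then $H^j_{S^1}(\Lm^{t'},\Lm^t;\F_p)$ has dimension $\kappa_j$, and $u$ acts on these groups by zero.}

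\medskip

{\bf Proof.} By Gromoll--Meyer theory, $c^m$ contributes a pair $S^1\times_{\Z_m}Q$. Here $Q$ is the product of a disc of dimension $i(c^m)$, taken relative to its boundary, and the local pair of a characteristic manifold. Only finitely many characteristic manifolds occur. Their local integral homology is finitely generated, and the generator of $\Z_m$ acts on the homology of $Q$ with order dividing a fixed integer $T'$.

Take $p_0$ larger than $T'$ and than the primes occurring in the torsion of these groups. Then the action on $H_*(Q;\F_p)$ is semisimple, and the invariants have the same dimension as over $\Q$. The Wang sequence gives the first assertion. If $p\nmid m$, the equivariant cohomology is $H^*_{\Z_m}(Q;\F_p)=H^*(Q;\F_p)^{\Z_m}$, and $u$ restricts to zero in $H^2(B\Z_m;\F_p)$. \hb

\medskip

Put $\delta=1$, $\K=\Z$ if $n$ is odd, and $\delta=2$, $\K=2\Z+1$ if $n$ is even. Let $v_j=1$ if $j\in(n-1)\K$, and $v_j=0$ otherwise. The Betti numbers $b_j=\dim H_j(\Lm/S^1,\Lm^0/S^1;\Q)$ satisfy (cf. \cite{Rad1})
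\begin{equation}\label{betti}
b_j=0\ \ (j<n-1),\qquad b_{n-1}=1,\qquad
b_j-v_j=\begin{cases}1,& j\equiv n-1\ ({\rm mod}\ 2)\\ 0,& j\equiv n\ ({\rm mod}\ 2)\end{cases}\ \ (j\ge n).
\end{equation}
For odd $p$, the space $H_*(\Lm;\F_p)$ has a basis consisting of the class of a point and classes $\alpha_k,\beta_k$, for $k\in\K$, $k\ge1$. By \cite{Men} they satisfy
\begin{equation}\label{delta}
\deg\alpha_k=k(n-1),\qquad \deg\beta_k=k(n-1)+1,\qquad \Delta\alpha_k=\pm k\beta_k ,
\end{equation}
where $\Delta$ is the operator of degree one induced by the circle action.

The next lemma is a form of the common index jump theorem of \cite{LoZ} which keeps track of all directions. A {\it chamber} of a finite family of non-zero linear forms is a connected component of the set where none of them vanishes.

\medskip

{\bf Lemma 2.2.} {\it Fix $x\in\V$. There are a finite-dimensional real vector space $W$ and non-zero linear forms $\ell_{c,\th}$ on $W$, for $c\in\V$ and $\th\in\Theta(c)$, with the following properties.

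(a) Let $O$ be a chamber, $l_0\in\N$ and $\eta>0$. There is an infinite set with bounded gaps of integers $N\in2(n-1)\N$, for each of which there are $\mu_c\in T\N$, $c\in\V$, with $|\mu_c\hat i(c)-N|<\eta$ and
\begin{align}
i(c^{\mu_c+l})&=N+I_c(l),\qquad 0<|l|\le l_0,\label{jump1}\\
i(c^{\mu_c})&=N+\rho_c(T)+\sum_{\th\in\Theta(c)}{\rm sign}\,(\ell_{c,\th}|_O).\label{jump2}
\end{align}

(b) The real linear relations among the forms $\ell_{x,\th}$, $\th\in\Theta(x)$, are spanned by the integer vectors $(k_\th)$ with $\sum k_\th\th\in\Q$.}

\medskip

{\bf Proof.} For $a\in\N$ put $\tau=aT\hat i(x)$. Consider the point of a torus with coordinates
$$\frac{\tau}{2(n-1)},\qquad \frac{\tau}{T\hat i(c)},\qquad \frac{\tau\th}{\hat i(c)}\pmod 1,\qquad c\in\V,\ \th\in\Theta(c).$$
These points are the positive multiples of one element. Let $G$ be their closure and $W$ the Lie algebra of $G$. When the point is close to the identity, it is the exponential of a small vector $y=(y_0,y_c,y_{c,\th})\in W$. Define $N\in2(n-1)\Z$ and $\mu_c\in T\Z$ by
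$$\tau=N+2(n-1)y_0,\qquad \tau/\hat i(c)=\mu_c+Ty_c .$$
Then $\mu_c\hat i(c)=N+O(|y|)$, and
$$\mu_c\th\equiv\ell_{c,\th}(y):=y_{c,\th}-T\th y_c\pmod 1.$$
The form $\ell_{c,\th}$ is non-zero because $\mu_c\th\notin\Z$.

By (\ref{index}), equations (\ref{jump1}) and (\ref{jump2}) hold up to an error $O(|y|)$ when $y\in O$. Their left sides are integers, and their right sides minus $N$ do not depend on $y$. So they hold exactly for small $y$. A minimal rotation of a compact group visits every non-empty open set with bounded gaps, which proves (a).

For $c=x$ we have $y_x=0$ and $\ell_{x,\th}(y)=y_{x,\th}$. The projection of $G$ to these coordinates is the closure of $\{(aT\th)_{\th\in\Theta(x)}\mid a\in\N\}$. So (b) follows from Kronecker's theorem. \hb

\section{The length filtration of the free loop space}

In this section and the next, coefficients are in $\F_p$ with $p\ge p_0$. {\it All constants are independent of $p$.}

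Let $Y$ be the unit cotangent bundle of $F$, with the unit codisc bundle as filling. Let $\hH_*^{(a,b)}$ be the symplectic homology of $Y$ (Rabinowitz Floer homology) in the action window $(a,b)$. Write $\hH^t_*=\hH_*^{(-\infty,t)}$ and $\hH_*=\hH_*^{\infty}$. Levels are always taken outside the action spectrum, and $\ep>0$ is smaller than every length $L(c)$. We use the following known facts.

\begin{itemize}
\item[(R1)] There are natural exact sequences $\hH^a_j\to\hH_j^b\to\hH^{(a,b)}_j\to\hH^a_{j-1}$. Moreover $\hH_j^{(-\ep,\ep)}\cong H^{n-j}(Y)$, and $\hH_j^{(a,b)}\cong H_j(\Lm^b,\Lm^a)$ naturally for $0<a<b\le\infty$. See \cite{CFO}, \cite{CiO}, and for the filtered Viterbo isomorphism \cite{AbS}, \cite{GoX}. No twisting of coefficients occurs, as $S^n$ is spin.
\item[(R2)] The space $\hH_j^{(a,b)}$ is dual to $\hH_{1-j}^{(-b,-a)}$, compatibly with the maps between windows \cite{CiO}.
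\item[(R3)] There are associative products $\hH^s_i\otimes\hH^t_j\to\hH^{s+t}_{i+j-n}$, compatible with raising the levels, with a unit in $\hH_n^\ep$ \cite{CiO}.
\item[(R4)] The ring $\hH_*$ does not depend on $F$. It is one-dimensional in the degrees $k(n-1)$ and $k(n-1)+1$ for $k\in\K$, and zero in the other degrees. The generator $U$ of degree $n+\delta(n-1)$ is invertible. See \cite{CHO}, which builds on \cite{Ueb}.
\end{itemize}

By (R1) and (R2), $\hH_j^\ep=0$ for $j>n$. Hence
\begin{equation}\label{high}
\hH^t_j\cong H_j(\Lm^t)\qquad\text{for } t>0,\ j\ge n+2 .
\end{equation}
By Lemma 2.1 and (\ref{support}), only a bounded range of levels affects a bounded range of degrees. So there is $B>0$ such that
\begin{equation}\label{low}
\hH^t_j=0\ \text{ for } t\le-B,\qquad \hH^t_j\cong\hH_j\ \text{ for } t\ge B,\qquad\text{whenever } |j|\le 20n .
\end{equation}
Enlarging $B$, we also have $H_j(\Lm^t)\cong H_j(\Lm)$ for $t\ge B$ and $j\le 20n$. When $\hH_j\neq0$, let $\crit(j)$ be the infimum of the levels $t$ for which $\hH_j^t\to\hH_j$ is onto.

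\medskip

{\bf Proposition 3.1.} {\it There is a constant $C_1$, and for each $p\ge p_0$ a number $\sg_0\in\SS$, such that:

(a) a class in $H_*(\Lm^t)$ that vanishes in $\Lm$ already vanishes in $\Lm^{t+C_1}$;

(b) $|\crit(j)-j/\sg_0|\le C_1$ whenever $\hH_j\ne0$;

(c) for $t\ge B$, if a basis class of $H_*(\Lm)$ comes from $\Lm^t$, then so does every basis class of lower degree and the same parity.}

\medskip

{\bf Proof.} Put $g=\delta(n-1)$ and $a_k=\crit(n+kg)$ for $k\in\Z$. Thus $a_k$ is the critical level of $U^k$, and $a_{k+l}\le a_k+a_l$ by (R3). By (R2),
\begin{equation}\label{dual}
\crit(j)=-\crit(1-j).
\end{equation}

The class $U^{-1}$ has degree $n-g\le1$, and $H_j(\Lm,\Lm^0)=0$ for $j<n-1$. So $U^{-1}$ comes from $\hH^\ep$, which gives $a_{-1}\le0$ and
\begin{equation}\label{mono}
\crit(j-g)\le\crit(j).
\end{equation}
Together with (\ref{high}) and the choice of $B$, this proves (c).

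The operator $\Delta$ preserves $H_*(\Lm^t)$. By (\ref{delta}) and (\ref{high}), it follows that $\crit(l(n-1)+1)\le\crit(l(n-1))$ for $l\in\K$ with $l\ge3$ and $p\nmid l$. One of $l$ and $l-\delta$ is prime to $p$. With (\ref{mono}) we get
$$\crit\big((l-\delta)(n-1)+1\big)\le\crit\big(l(n-1)\big),\qquad l\in\K,\ l\ge5 .$$
Take $l=\delta k-1$ with $k\ge6$. The right side is $-a_{-k}$ by (\ref{dual}), and the left side is at lea $a_{k-3}$ by (\ref{mono}). Hence $a_k+a_{-k}\le a_k-a_{k-3}\le a_3$. Using (\ref{low}) for $|k|\le 5$, we obtain
\begin{equation}\label{sum}
a_k+a_{-k}\le2B\qquad\text{for all } k\in\Z .
\end{equation}

Let $\ell=\lim_{k\to\infty}a_k/k$. Subadditivity gives $a_k\ge k\ell$ for $k>0$. Also $ra_{-k}+a_{rk}\ge a_0\ge-B$ for all $r\in\N$, so $a_{-k}\ge-k\ell$. By (\ref{sum}), $|a_k-k\ell|\le2B$ for all $k\in\Z$. We have $\ell>0$, since each $\Lm^t$ has finite-dimensional homology and so $a_k\to\infty$. With (\ref{dual}) this proves (b) for $\sg_0=g/\ell$. For large $j$, the number $\crit(j)$ is a length whose local homology is non-zero in degree $j$. So $\sg_0\in\SS$ by Lemma 2.1 and (\ref{support}).

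For $j\le n+1$, assertion (a) holds by the choice of $B$. Let $j\ge n+2$, and let $z\in\hH^t_j$ vanish in $\hH_j$. Choose $k$ with $n\le j-kg<n+g$. The class $U^{-k}z$ is defined at level $t+a_{-k}+1$ and vanishes in $\hH_*$. By (\ref{low}) it vanishes at level $t+a_{-k}+2B+1$. Therefore $U^kU^{-k}z$ vanishes at level $t+4B+2$, by (\ref{sum}). By (\ref{low}), $U^kU^{-k}$ equals the unit at level $2B+2$. So $z$ vanishes at level $t+4B+2$. \hb

\section{Proof of Theorem 1.3}

For an $S^1$-space $X$, let $\CC(X)$ be the cochain complex of its Borel construction. It is a differential graded module over $\F_p[u]$. For such a module $Z$, let $\overline Z$ be its derived reduction modulo $u$, so that $H^*(\overline{\CC(X)})=H^*(X)$.

Suppose that $Z$ is bounded below and that $r(Z):=\dim H^*(\overline Z)$ is finite. Then $H^*(Z)$ is finitely generated. Let $\rk Z$ be its rank over $\F_p[u]$, and $\rk_\pi Z$ the rank of its part of parity $\pi\in\Z/2$. The exact sequence
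$$0\to H^*(Z)/uH^*(Z)\to H^*(\overline Z)\to\ker u\to0$$
shows that
\begin{equation}\label{free}
r(Z)\ge\rk Z,\qquad\text{with equality if and only if } H^*(Z)\text{ is free.}
\end{equation}

The fixed set of $\Z_p\subset S^1$ in $\Lm^{pt}$ is identified with $\Lm^t$ by iteration. By Leray--Hirsch, $H^*_{\Z_p}$ is naturally the tensor product of $H^*_{S^1}$ and an exterior algebra on one generator of degree one. At non-critical levels, sublevel sets have the $\Z_p$-homotopy type of compact manifolds of broken geodesics. So the localization theorem for $\Z_p$ (cf. \cite{AlP}) gives isomorphisms
\begin{equation}\label{loc}
u^{-1}H^*_{S^1}(\Lm^{pt})\cong H^*(\Lm^t)\otimes\F_p[u,u^{-1}],
\end{equation}
which preserve parity and commute with restriction.

Choose a minimal Hirsch--Brown model $A=H^*(\Lm)\otimes\F_p[u]\to\CC(\Lm)$, as in \cite{AlP}. Its differential is $\sum_{i\ge1}u^id_i$, where $d_i$ has degree $1-2i$ and $d_1$ is dual to $\pm\Delta$. For $k\ge0$, the classes of degree at most $k(n-1)+1$ therefore generate a subcomplex $A_k$. Let $w_\pi(k)$ be the number of its generators of parity $\pi$.

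For $k\notin\K$ we have $A_k=A_{k-1}$. For $k\in\K$, $k\ge1$, the quotient $A_k/A_{k-1}$ has two generators, with $d\beta_k^*=\pm ku\,\alpha_k^*$. Hence
\begin{equation}\label{block}
H^*(A_k/A_{k-1})=\F_p\ \text{ in degree } k(n-1),\qquad\text{if } k\in\K,\ p\nmid k .
\end{equation}

\medskip

{\bf Lemma 4.1.} {\it $\rk_\pi A_k=w_\pi([k/p])$.}

\medskip

{\bf Proof.} By (\ref{block}), the rank can grow from $A_{k-1}$ to $A_k$ only if $k\in p\K$, and then by at most one in each parity. So $w_\pi([k/p])-\rk_\pi A_k$ is non-negative and non-decreasing in $k$. It suffices to show that the sum over $\pi$ is at most zero for $k=2pj$, $j\in\N$.

Let $Y_j$ be the sublevel set of the {\it round} metric just above length $2\pi j$. The round energy functional is perfect \cite{Zil1}. Thus $H_*(Y_j)$ is the subspace of $H_*(\Lm)$ spanned by the point class, the $\alpha_k$ and $\beta_k$ with $k\le2j$, and $\beta_{2j+1}$. So the mapping fibre of $A_{2pj}\to\CC(Y_{pj})$ has $r=1$. By (\ref{free}) and by (\ref{loc}) for the round metric,
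$$\rk A_{2pj}\ge\rk\CC(Y_{pj})-1=\dim H^*(Y_j)-1=w_0(2j)+w_1(2j).$$
\hb

\medskip

Put $k(t)=[\sg_0t/(n-1)]$. Call $t>0$ {\it regular} if it is neither the length of a closed geodesic nor a multiple of $(n-1)/\sg_0$. If $pt$ is regular, so is $t$. Define
$$Z(t,k)=\text{the mapping fibre of } A_k\to\CC(\Lm^t),\qquad Z_t=Z(t,k(t)).$$

\medskip

{\bf Lemma 4.2.} {\it (a) On regular $t$, the function $r(Z_t)$ is locally constant and bounded. There is $C_2$ such that $H^j(\overline Z_t)\ne0$ implies $|j-\sg t|\le C_2$ for some $\sg\in\SS$.

(b) If $t\ge B$ and $pt$ is regular, then $r(Z_{pt})\ge\rk Z_{pt}\ge r(Z_t)$.}

\medskip

{\bf Proof.} The space $H^*(\overline Z_t)$ is the sum of the kernel and the shifted cokernel of the restriction
$$H^{\le k(t)(n-1)+1}(\Lm)\to H^*(\Lm^t).$$
Local constancy follows. Three kinds of homology classes contribute:
\begin{itemize}
\item classes of $\Lm^t$ that vanish in $\Lm$;
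\item basis classes of degree at most $k(t)(n-1)+1$ that do not come from $\Lm^t$;
\item basis classes of larger degree that do come from $\Lm^t$.
\end{itemize}
By Proposition 3.1(a), those of the first kind are boundaries of classes of $(\Lm^{t+C_1},\Lm^t)$. Their number and degrees are controlled by Lemma 2.1 and (\ref{support}). By Proposition 3.1(b), the others have degrees at bounded distance from $\sg_0t$. This proves (a).

Let $n_\pi$ be the dimension of the part of parity $\pi$ of $H^*(\Lm^t)$. Let $n'_\pi$ be the rank of $H^*(\Lm)\to H^*(\Lm^t)$ in that parity, and put $w_\pi=w_\pi(k(t))$. By Proposition 3.1(c),
$$r(Z_t)=\sum_\pi\big(n_\pi+w_\pi-2\min\{n'_\pi,w_\pi\}\big).$$

Now invert $u$ in the map $A_{k(pt)}\to\CC(\Lm^{pt})$. In parity $\pi$ the target has rank $n_\pi$, by (\ref{loc}). The source has rank $w_\pi$, by Lemma 4.1 and $[k(pt)/p]=k(t)$. The map factors through $\CC(\Lm^{pR})$ for every $R>t$. For large $R$, the restriction $H^*(\Lm^R)\to H^*(\Lm^t)$ has rank $n'_\pi$ in parity $\pi$. So by (\ref{loc}) the map has rank at most $\min\{n'_\pi,w_\pi\}$. Hence $\rk Z_{pt}\ge r(Z_t)$, and (\ref{free}) gives the other inequality. \hb

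\medskip

Write $h_j(t)=\dim H^j(Z_t)$.

\medskip

{\bf Proposition 4.3.} {\it There is $\lambda_0>0$ such that for each $p\ge p_0$ there are intervals of length $\lambda_0p$, arbitrarily far from $0$, in which all regular $t<t'$ satisfy the following.

(a) $h_j(t)=h_{j-2}(t)$, unless $|j-\sg t|\le C_2$ for some $\sg\in\SS$.

(b) Let $\chi=1$ if $t<j/\sg_0<t'$, and $\chi=0$ otherwise. Then
$$h_j(t)-h_j(t')=\sum_{t<L(c^m)<t'}\dim\oC_j(E,c^m)-\chi v_j .$$

(c) If $(t,t')$ contains exactly one non-regular point, then $h_{j+2}(t')\ge h_j(t)$.}

\medskip

We call these intervals {\it good}.

\medskip

{\bf Proof.} By Lemma 4.2(a), $r(Z_t)$ attains its maximum over regular $t\ge B$ on some interval $(a,b)$. Let $i\ge1$, and let $t\in(p^ia,p^ib)$ be regular. By Lemma 4.2(b), both $r(Z_t)$ and $r(Z_{t/p})$ equal the maximum. So $r(Z_t)=\rk Z_t$, and $H^*(Z_t)$ is free by (\ref{free}). Then $h_j(t)-h_{j-2}(t)=\dim H^j(\overline Z_t)$, which gives (a).

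The multiples of the numbers $pL(c)$, for $c$ prime, and of $p(n-1)/\sg_0$ form $q+1$ arithmetic progressions. Each step is at least a constant times $p$. So for a suitable $\lambda_0$ and all large $i$, the interval $(p^ia,p^ib)$ has a subinterval of length $\lambda_0p$ missing all of them. We work in this subinterval.

It suffices to prove (b) when $(t,t')$ contains exactly one non-regular point. Put $Z'=Z(t,k(t'))$. There are exact triangles
$$Z_t\to Z'\to A_{k(t')}/A_{k(t)},\qquad Z_{t'}\to Z'\to\CC(\Lm^{t'},\Lm^t).$$
By (\ref{block}) and Lemma 2.1, $u$ annihilates the cohomology of both third terms. Since $H^*(Z_t)$ and $H^*(Z_{t'})$ are free, both connecting homomorphisms vanish. Computing $\dim H^j(Z')$ from the two short exact sequences gives (b).

Moreover, $H^*(Z_t)$ and $H^*(Z_{t'})$ are submodules of $H^*(Z')$, and $uH^*(Z')\subset H^*(Z_{t'})$. As $u$ is injective on $H^*(Z_t)$, we get (c). \hb

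\medskip

{\bf Proof of Theorem 1.3.} Since $\SS$ is finite, infinitely many primes share the same $\sg_0$. We use only these primes. For $\sg\in\SS$, put $v_j^\sg=v_j$ if $\sg=\sg_0$, and $v_j^\sg=0$ otherwise.

Fix $\sg\in\SS$ and $j\ge n$. Apply Lemma 2.2 with any $x\in\V$, any chamber, $\eta<1$ and $l_0$ large. By (\ref{support}), the iterates $c^m$ with $m\le\mu_c$ contribute only to degrees below $N+n$. By (\ref{jump1}), the iterate $c^{\mu_c+l}$ contributes to degrees $N+j$ and $N+j+2$ exactly as $c^l$ does to degrees $j$ and $j+2$. Thus there is a set of $N\in2(n-1)\N$ with bounded gaps such that
\begin{equation}\label{shift}
M^\sg_{N+j}=M^\sg_j,\qquad M^\sg_{N+j+2}=M^\sg_{j+2}.
\end{equation}
This set does not depend on $p$.

Put $R=(C_2+n+3)/\sg$. For $p$ large there are arbitrarily large $N$ in this set for which a good interval contains regular points $t,t'$ with
$$R<(N+j)/\sg-t<R+1,\qquad R<t'-(N+j)/\sg<R+1 .$$
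For large $N$ and $\sg'\ne\sg$ in $\SS$, the interval $[\sg't,\sg't']$ is far from $N+j$. So Proposition 4.3(a) gives $h_{N+j+2}=h_{N+j}$ both at $t$ and at $t'$. By Proposition 4.3(b) and (\ref{support}),
$$h_i(t)-h_i(t')=M_i^\sg-v_i^\sg\qquad\text{for } i=N+j,\ N+j+2 .$$
Using (\ref{shift}) and $v_{N+j}=v_j$, we conclude that $M^\sg_{j+2}-v^\sg_{j+2}=M^\sg_j-v^\sg_j$. Summing over $\sg$ and applying (\ref{betti}) proves the theorem. \hb

\section{Proof of Theorem 1.1}

Assume (FCG), let $x$ be as in the theorem, and put $f=f(x)$. Then $x\in\V$, and we apply Lemma 2.2 with this $x$. We always take $\eta<1$ and $l_0$ with $l_0\hat i(c)>2n$ for all $c\in\V$. Put
$$U_c=\{y\in W\mid \ell_{c,\th}(y)>0\text{ for all }\th\in\Theta(c)\}.$$
By Lemma 2.2(b), the forms $\ell_{x,\th_j}$ satisfy the same linear relations as the classes of the $\th_j$ in $\R/\Q$. So they generate a pointed cone with $f$ extreme rays. Hence $U_x$ is a non-empty open convex cone with $f$ facets.

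Define two subsets of $\V$ by
\begin{align*}
\T&=\{c\mid \rho_c(T)+\nu(c^T)=n-1-s(c),\ \ k^+_c:=k_{\nu(c^T)}(c^T)\neq0\},\\
\B&=\{c\mid \rho_c(T)=s(c)-(n-1),\ \ k^-_c:=k_0(c^T)\neq0\}.
\end{align*}
By (\ref{rho}), all their members are elliptic. Also $x\in\T\cap\B$, with $k^\pm_x=1$.

\medskip

{\bf Claim 1:} {\it Each of the functions $\sum_{c\in\T}k^+_c{\bf 1}_{U_c}$ and $\sum_{c\in\B}k^-_c{\bf 1}_{-U_c}$ takes the same value on all chambers.}

\medskip

Let $N$ be a large integer given by Lemma 2.2 for a chamber $O$. By Theorem 1.3 and (\ref{betti}), the number $M_{N+n-1}$ depends neither on $N$ nor on $O$. By (\ref{support}), only iterates $c^{\mu_c+l}$ with $|l|\le l_0$ contribute to it. By (\ref{jump1}), the contribution of those with $l\ne0$ is independent of $N$ and $O$. So the same is true of $\sum_c\dim\oC_{N+n-1}(E,c^{\mu_c})$.

By (\ref{jump2}) and (\ref{rho}), we have $i(c^{\mu_c})+\nu(c^{\mu_c})\le N+n-1$. Equality holds exactly when $O\subset U_c$ and $\rho_c(T)+\nu(c^T)=n-1-s(c)$. So the last sum is the value on $O$ of the first function. The second function is treated in the same way, using $M_{N-n+1}$ and $i(c^{\mu_c})\ge N-n+1$.

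\medskip

{\bf Claim 2:} {\it Each of the sets $\T$ and $\B$ contains at least $f+1$ closed geodesics $c$ with $s(c)\ge1$.}

\medskip

Let $\Phi_1,\dots,\Phi_f$ be the facets of $U_x$. Let $\Phi_i$ lie in the hyperplane $\{\ell_i=0\}$, where $\ell_i>0$ on $U_x$. Choose a point $y_i$ in the relative interior of $\Phi_i$ that lies on no other hyperplane $\ker\ell_{c,\th}$.

When we leave $U_x$ through $y_i$, the term ${\bf 1}_{U_x}$ drops from $1$ to $0$. By Claim 1, some term ${\bf 1}_{U_{c_i}}$ with $c_i\in\T$ rises from $0$ to $1$. So one of the forms $\ell_{c_i,\th}$ is a negative multiple of $\ell_i$. In particular $s(c_i)\ge1$, and
$$U_{c_i}\subset\{\ell_i<0\},\qquad y_i\in\overline{U_{c_i}} .$$
The inclusion shows that $c_i\ne x$. For $j\neq i$ we have $\ell_i(y_j)>0$, so $y_j\notin\overline{U_{c_i}}$, and hence $c_j\ne c_i$. Thus $x,c_1,\dots,c_f$ are distinct. The same argument applies to $\B$ and the cones $-U_c$.

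This proves Claim 2, and with it assertion (i).

\medskip

{\bf Claim 3:} {\it If $q=f+1$, then $q=2[\frac{n+1}{2}]$.}

\medskip

In this case Claim 2 shows that every prime closed geodesic $c$ belongs to $\T\cap\B$. So $k_0(c^T)$ and $k_{\nu(c^T)}(c^T)$ are both non-zero, which forces $\nu(c^T)=0$. The two equations for $\rho_c(T)$ then give $s(c)=n-1$. Thus all prime closed geodesics are irrationally elliptic. All Morse indices have the parity of $n-1$, so the Morse inequalities yield $M_j=b_j$ for all $j$.

Take a large $N$ from Lemma 2.2, and count the closed geodesics with index in $[N-n+1,N+n-1]$. All $q$ iterates $c^{\mu_c}$ are counted. Since $\rho_c=0$, (\ref{jump1}) reads $i(c^{\mu_c\pm l})=N\pm i(c^l)$ for $1\le l\le l_0$. By (\ref{betti}), exactly one closed geodesic has index at most $n-1$. So the count is $q+2$.

On the other hand, by (\ref{betti}) the sum of the $b_j$ over this range is
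$$n+v_{N-n+1}+v_N+v_{N+n-1}.$$
This equals $n+2$ for even $n$, and $n+3$ for odd $n$. Claim 3 follows. Since $q\ge f+1$, assertion (ii) follows too.

\medskip

{\bf Claim 4:} {\it $q\ge[\frac n2]+1$.}

\medskip

Put $\sg=\sg(x)$. Choose $\ep>0$ with $\ep<(n-1)/\sg$ and $2\ep<L(c)$ for all $c$. Apply Lemma 2.2 with a chamber $O\subset-U_x$ and $\eta<\sg\ep/2$. Put $t_*=N/\sg$ and $j_0=N-n+1$. For $p$ large, there are arbitrarily large $N$ for which a good interval contains regular points
$$t\in(t_*-\ep,t_*-\tfrac\ep2),\qquad t'\in(t_*+\tfrac\ep2,t_*+\ep),\qquad t''\in(t_*+R,t_*+R+1),$$
where $R=C_2/\sg+\ep$.

Call a degree $j$ {\it low} if $j_0\le j<N$. For large $N$ we have the following.
\begin{itemize}
\item An iterate with length in $(t,t'')$ can contribute to a low degree only if $\sg(c)=\sg$.
\item For $\sg(c)=\sg$, the only iterate with length in $(t,t')$ is $c^{\mu_c}$. The longer iterates have index at least $N$, by (\ref{jump1}) and the choice of $l_0$.
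\item For low $j$, the term $\chi v_j$ of Proposition 4.3(b) vanishes on all subintervals of $(t,t'')$. Indeed $v_j\ne0$ only for $j=j_0$, and $j_0/\sg_0\notin(t,t'')$.
\end{itemize}

By Proposition 4.3(a), $h_j(t'')$ has the same value $h$ for all low $j\equiv j_0\pmod 2$. By Proposition 4.3(b), $h_j(t')=h$ for these $j$. Since $x^{\mu_x}$ contributes to degree $j_0$, it also gives $h_{j_0}(t)\ge h+1$.

Let $r_0$ be the number of lengths in $(t,t')$ at which some iterate contributes to a low degree. By Proposition 4.3(c), passing such a length carries the lower bound $h+1$ from a degree $j$ to the degree $j+2$. By Proposition 4.3(b), passing any other non-regular point does not change $h_j$ in low degrees. If $j_0+2r_0<N$, we would get $h_{j_0+2r_0}(t')\ge h+1$, a contradiction. So $2r_0\ge n-1$, that is, $r_0\ge[\frac n2]$.

These $r_0$ lengths belong to distinct prime closed geodesics $c$, and for each of them $c^{\mu_c}$ contributes to a low degree. By Claim 1, there is also $c\in\T$ with $O\subset U_c$. The critical module of its iterate $c^{\mu_c}$ is concentrated in degree $N+n-1$, so $c$ is not among those already found. This proves Claim 4 and completes the proof of Theorem 1.1. Corollary 1.2 follows from (i) and (ii). \hb

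\end{document}
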